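\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\PB}{P_{\mathrm{BM}}}
\newcommand{\PQ}{P_{\mathrm{SQM}}}

\begin{document}

\title{How accurately does Bohmian mechanics reproduce sequential measurements?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bohmian mechanics (BM) and standard quantum mechanics (SQM) agree exactly on the position of a pointer at one time. For pointers read at several times they are said to agree approximately, because the branches of the wavefunction hardly overlap. Bostr\"om (2015) used this argument to answer an objection by Correggi and Morchio and by Kiukas and Werner, but it comes without an error estimate. I show that 1) for any number of readings, the total variation distance between the two predictions is bounded by the errors at the reading times plus the time integral of the branch overlap times the root mean square kinetic energy, with universal constants, and that 2) the order of this integral term is optimal. In particular, small overlap alone is not enough: the two distributions can be almost maximally different although the overlap is arbitrarily small at every instant. The constants do not depend on the number of particles, their masses, the potential, the number of outcomes or the shape of the branches. No collapse is used on the Bohmian side, and the bound extends to Nelson's stochastic mechanics.
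\end{abstract}

\section{Introduction}

The claim that Bohmian mechanics (BM) reproduces the predictions of standard quantum mechanics (SQM) goes back to Bohm \cite{Bohm}. It has two parts. The first is that the configuration at the end of an experiment obeys the Born rule. This is exact, and it has been developed into a general theory of measurement \cite{DGZ}. The second is that the configuration, having entered one branch of the wavefunction, stays there. This can only hold approximately, since branches have tails. The second part is my subject.

It is needed whenever outcomes at different times are compared. Correggi and Morchio \cite{CM}, and later Kiukas and Werner \cite{KW}, observed that the Bohmian two-time correlations of entangled particles differ from the quantum ones. The reply has been that the measuring devices must be included, both in BM \cite{Bostrom,Gisin} and in Nelson's theory \cite{DB}. Bostr\"om \cite{Bostrom} carried this out without any collapse, for two measurements on a stationary entangled state. He found approximate agreement and attributed its quality to the separation of the pointer wave packets. His calculation drops the overlap of the packets wherever it occurs. The same step underlies the ``effective collapse'' of \cite{DGZ,DB} and the discussion of histories in \cite{Rosaler}. Galvan \cite{Galvan} has made it the postulate of a separate theory.

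Two things are known about the validity of this step. If the packets pass through each other, it fails completely \cite{Bell,ESSW,Hartle}. And the probability of crossing a given surface is at most the integrated absolute flux through it \cite{Berndl,TT}. To use the latter fact one must find a separating surface in the configuration space of a macroscopic body and control the current on it. A small overlap does not by itself supply such a surface. I know of no earlier bound on the error in terms of the overlap.

Here I prove such a bound (Theorem~\ref{thm:main}), for arbitrary states and any number of readings. It turns Bostr\"om's approximate equality into an inequality that involves only the pointer states (Corollary~\ref{cor}). I then construct a pointer for which the bound is attained up to a constant factor (Theorem~\ref{thm:sharp}). The example also shows that the usual inference from small overlap to approximate agreement is invalid without a restriction on energy and duration.

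\section{Potential sources of error}

Let us first identify the quantities on which the error can depend. I set $\hbar=1$ and write a configuration as $q=(x,z)$. The coordinates $z\in\mathbb R^d$ belong to the particles that carry the records, and $x$ comprises all others. One is free to put all particles into $z$. The actual configuration is $Q_t=(X_t,Z_t)$, and the wavefunction $\Psi$ is normalized. The standing assumptions are listed in Sect.~\ref{app:not}.

\subsection{Readings and records}

A \emph{reading} is a Borel function $R$ from configuration space to a finite set $\mathcal A$ of outcomes. The outcome at time $t$ is $R(Q_t)$. It must be distinguished from what a record says about it later, as Hartle has stressed \cite{Hartle}. The Born rule fixes the statistics of the records at the final time, but it does not say that the records are true. The joint distribution considered in \cite{Bostrom}, and here, is that of the outcomes at the times when they occur.

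\subsection{Overlap}

Let $\Psi=\sum_{a\in\mathcal A}\Psi_a$ be any decomposition into \emph{branches}, and put $\Psi_S=\sum_{a\in S}\Psi_a$ for $S\subset\mathcal A$. A good reading cuts the branches out of $\Psi$. I define the \emph{error} of a reading and the \emph{overlap} of the branches by
\begin{equation}
\eps(R)=\max_{S\subset\mathcal A}\|\Psi_S-\one_{R\in S}\Psi\|,\qquad
\delta=\inf\{\eps(R): R\text{ depends on }z\text{ only}\}.
\end{equation}
Norms of this kind were used in \cite{Galvan}. For two branches and $q=z$ one has $\delta^2=\int dz\,\min(|\Psi_1|^2,|\Psi_2|^2)$, which is at most $\int dz\,|\Psi_1||\Psi_2|$.

We need three simple facts. First, merging outcomes, together with their branches, cannot increase $\eps(R)$. Second,
\begin{equation}
\sum_a\|\Psi_a-\one_{R=a}\Psi\|^2\le4\eps(R)^2.\label{eq:l2}
\end{equation}
Indeed, the vectors $\Theta_a=\Psi_a-\one_{R=a}\Psi$ sum to zero, so $\sum_{a\in S}\Theta_a=\frac12\sum_a\sigma_a\Theta_a$ with $\sigma_a=1$ on $S$ and $\sigma_a=-1$ elsewhere. Averaging the squared norm over all $S$ gives \eqref{eq:l2}. Third, for two readings taken at the same time, \eqref{eq:l2} and the triangle inequality give
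\begin{equation}
2\Prob(R\ne R')=\sum_a\|(\one_{R=a}-\one_{R'=a})\Psi\|^2\le4\big(\eps(R)+\eps(R')\big)^2.\label{eq:same}
\end{equation}

\subsection{Kinetic energy}

The overlap does not say how fast probability flows between the branches. For this we need a frequency. Absorb the masses into the coordinates, so that the kinetic energy of the record-carrying particles is $\hat K=-\frac12\Delta_z$, and define
\begin{equation}
\kappa=\max_{S\subset\mathcal A}\big(\|\hat K\Psi_S\|^2+\|\hat K\Psi_{\mathcal A\setminus S}\|^2\big)^{1/2}.
\end{equation}
If the vectors $\hat K\Psi_a$ are mutually orthogonal, as they are after an ideal measurement, then $\kappa=\langle\hat K^2\rangle^{1/2}$ is the root mean square kinetic energy. In general $\kappa\ge\|\hat K\Psi\|$.

\section{The general scenario}

A closed system contains some objects and some measuring devices. At times $t_1<\dots<t_n$, with $n\ge2$, readings $R_1,\dots,R_n$ are taken, with outcomes in $\mathcal A_1,\dots,\mathcal A_n$. Each measurement splits the branches left by the preceding ones.

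Formally, for each $k<n$ let a decomposition $\Psi=\sum_\beta\Psi_\beta$ be given on $[t_k,t_{k+1}]$, with $\beta\in\mathcal A_1\times\dots\times\mathcal A_k$. I call it \emph{generation} $k$. All its partial sums are regular solutions of the Schr\"odinger equation (Sect.~\ref{app:not}). For $k\ge2$ it refines its predecessor, so that $\sum_{a\in\mathcal A_k}\Psi_{\beta a}=\Psi_\beta$ at time $t_k$. Nothing else is required of the branches, and any choice yields a valid bound.

Let $\delta(t)$ and $\kappa(t)$ refer to generation $k$ for $t_k\le t<t_{k+1}$, and to generation $n-1$ at $t=t_n$. For $k<n$ let $\eps_k$ be the error of $R_k$ at time $t_k$, with generation $k$ merged according to its last index. The final reading $R_n$ is arbitrary.

We compare both theories with one auxiliary distribution. Fix $\gamma>0$ and put $\delta_k=\delta(t_k)+\gamma$. For $k<n$ choose a reading $B_k(z)$ of generation $k$ with error at most $\delta_k$ at time $t_k$. Write $B_k=(B_k',B_k'')$, where $B_k''$ is the last index. By merging, $B_k''$ has error at most $\delta_k$, and so has $B_k'$ as a reading of generation $k-1$. At time $t_n$ choose a reading $B_n'(z)$ of generation $n-1$ with error at most $\delta_n$, and put $B_n=(B_n',R_n)$. For $\alpha=(a_1,\dots,a_n)$ let
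\begin{equation}
P_*(\alpha)=\|\one_{B_n=\alpha}\Psi(t_n)\|^2.
\end{equation}

\subsection{Analysis in standard quantum mechanics}

In SQM each reading collapses the wavefunction. With
\begin{equation}
\chi_{a_1\dots a_k}=\one_{R_k=a_k}\hat U(t_k,t_{k-1})\cdots\hat U(t_2,t_1)\one_{R_1=a_1}\Psi(t_1),
\end{equation}
the prediction is $\PQ(\alpha)=\|\chi_\alpha\|^2$. We measure the distance between two families of vectors by the root of the sum of their squared distances. Let $D_k$ be the distance between $(\chi_\beta)$ and $(\one_{B_k=\beta}\Psi(t_k))$, where $\beta$ has length $k$. By \eqref{eq:same}, $D_1\le2(\eps_1+\delta_1)$.

By \eqref{eq:l2}, the family $(\chi_\beta)$ is within $D_k+2\delta_k$ of $(\Psi_\beta(t_k))$. Evolving both to $t_{k+1}$ preserves their distance. By \eqref{eq:l2} again, the evolved $(\chi_\beta)$ is then within $D_k+2\delta_k+2\delta_{k+1}$ of $(\one_{B'_{k+1}=\beta}\Psi(t_{k+1}))$. Splitting every vector with the projections $\one_{R_{k+1}=a}$ also preserves the distance. Finally, if $k+1<n$, we replace $R_{k+1}$ by $B''_{k+1}$ in the second family and use \eqref{eq:same}. Hence
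\begin{equation}
D_{k+1}\le D_k+2\delta_k+2\delta_{k+1}+2(\eps_{k+1}+\delta_{k+1}),
\end{equation}
where the last term is absent for $k+1=n$.

For probability distributions, the Cauchy--Schwarz inequality bounds the total variation distance $\TV(P,P')=\frac12\sum|P-P'|$ by $(\sum(\sqrt P-\sqrt{P'})^2)^{1/2}$. Therefore
\begin{equation}
\TV(\PQ,P_*)\le D_n\le2\sum_{k<n}\eps_k+6\sum_{k\le n}\delta_k.\label{eq:sqm}
\end{equation}
Only the reading times enter this estimate.

\subsection{Analysis in Bohmian mechanics}

In BM the uncollapsed wavefunction guides the configuration throughout, and the prediction is
\begin{equation}
\PB(\alpha)=\Prob\big(R_1(Q_{t_1})=a_1,\dots,R_n(Q_{t_n})=a_n\big).
\end{equation}
Now the times between the readings matter, because the configuration may change its branch. The following inequality is the central step. It is proved in the Appendix.

\begin{proposition}\label{prop}
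Let $\Psi=\sum_a\Psi_a$, with all partial sums regular on $[s,t]$. For any readings $R(z)$ at time $s$ and $R'(z)$ at time $t$,
\begin{equation}
\Prob\big(R(Z_s)\ne R'(Z_t)\big)\le8\,\eps(R)^2+408\,\eps(R')^2+4320\int_s^tdr\,\delta(r)\kappa(r).\label{eq:prop}
\end{equation}
\end{proposition}

Suppose that for every $k<n$ we have $R_k(Q_{t_k})=B_k''(Z_{t_k})$ and $B_k(Z_{t_k})=B'_{k+1}(Z_{t_{k+1}})$. By induction, $B_n(Q_{t_n})$ is then the list of the outcomes that actually occurred. Its distribution is $P_*$, by equivariance. So $\TV(\PB,P_*)$ is at most the probability that one of these equations fails. By \eqref{eq:same} and \eqref{eq:prop}, this probability is at most
\begin{equation}
\begin{split}
&\sum_{k<n}\big[2(\eps_k+\delta_k)^2+8\delta_k^2+408\delta_{k+1}^2\big]+4320\int_{t_1}^{t_n}dt\,\delta\kappa\\
&\qquad\le\Big[4\sum_{k<n}\eps_k^2+420\sum_{k\le n}\delta_k^2\Big]+4320\int_{t_1}^{t_n}dt\,\delta\kappa.
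\end{split}\label{eq:bm}
\end{equation}
Since a probability cannot exceed one, the last bracket may be replaced by its square root, which is at most $2\sum\eps_k+21\sum\delta_k$. Adding \eqref{eq:sqm} and letting $\gamma\to0$ gives the main result, which I state with $\hbar$ restored.

\begin{theorem}\label{thm:main}
In the general scenario,
\begin{equation}
\TV(\PB,\PQ)\le4\sum_{k=1}^{n-1}\eps_k+27\sum_{k=1}^n\delta(t_k)+\frac{4320}{\hbar}\int_{t_1}^{t_n}dt\,\delta(t)\kappa(t).\label{eq:main}
\end{equation}
\end{theorem}

The branches need not stay in fixed regions, and no gap between them is assumed. If the errors and the overlap vanish, the two predictions are equal.

\subsection{Re-analysis of the entangled pair}

Let us return to the model of \cite{Bostrom}. Alice and Bob measure observables $\hat A$ and $\hat B$ with finitely many values, for instance discretized positions, on two distant particles. Let $z$ be the configuration of Alice's device. Her measurement ends at $t_1$, and afterwards her device is decoupled, so that
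\begin{equation}
\Psi(t)=\sum_a\psi_a(t)\otimes\eta_a(t),\qquad t_1\le t\le t_2.\label{eq:product}
\end{equation}
The pointer states $\eta_a$ are normalized regular solutions. The $\psi_a$ describe both particles and Bob's device. They are mutually orthogonal, with squared norms $p_a$. Bob's measurement ends at $t_2$ with $\psi_a(t_2)=\sum_b\psi_{ab}\otimes\mu_b$. Here the $\mu_b$ are his normalized pointer states, and the $\psi_{ab}$ are mutually orthogonal, with $\|\psi_{ab}\|^2=p(a,b)$ the quantum probability of the pair of results.

For a reading $R(z)$, orthogonality gives
\begin{equation}
\|\Psi_S-\one_{R\in S}\Psi\|^2=\sum_{a\in S}p_a\int_{R\notin S}|\eta_a|^2+\sum_{a\notin S}p_a\int_{R\in S}|\eta_a|^2\le\sum_ap_a\int_{R\ne a}|\eta_a|^2.
\end{equation}
So $\eps(R)^2$ is at most the probability of misreading the pointer. Call this probability $\omega_A$ for Alice's reading at $t_1$, and define $\omega_B$ in the same way for Bob's reading at $t_2$. The best reading of Alice's device at time $t$ selects the largest $p_a|\eta_a|^2$. Thus
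\begin{equation}
\delta(t)^2\le\omega(t):=1-\int dz\,\max_ap_a|\eta_a(z,t)|^2,\qquad
\kappa(t)^2=\sum_ap_a\|\hat K\eta_a(t)\|^2.
\end{equation}
At $t_2$ the two devices have the joint density $\sum_{a,b}p(a,b)|\eta_a|^2|\mu_b|^2$. The joint distribution of the best reading of Alice's device and of Bob's reading is therefore within $\omega(t_2)+\omega_B$ of $p$. Proposition~\ref{prop} bounds the probability that this best reading differs from Alice's outcome at $t_1$. We obtain:

\begin{corollary}\label{cor}
In this model,
\begin{equation}
\TV(\PB,p)\le\mathcal E:=8\omega_A+\omega_B+409\,\omega(t_2)+\frac{4320}{\hbar}\int_{t_1}^{t_2}dt\,\kappa(t)\sqrt{\omega(t)}.
\end{equation}
\end{corollary}

In particular, take the state $(|0\rangle|1\rangle+|1\rangle|0\rangle)/\sqrt2$ of \cite{Bostrom}, built from two levels with energy difference $\varDelta E$. The Bohmian correlation of the two outcomes differs from the quantum value
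\begin{equation}
\Re\big\{A_{01}B_{10}\,e^{i\varDelta E(t_2-t_1)}\big\}+\tfrac12(A_{00}B_{11}+A_{11}B_{00})
\end{equation}
by at most $2\|\hat A\|\|\hat B\|\mathcal E$, where $A_{ij}=\langle i|\hat A|j\rangle$ and $B_{ij}=\langle i|\hat B|j\rangle$. The energy of the measured particles does not enter $\mathcal E$. This matters because a sharp position measurement generally makes that energy infinite.

\subsection{The hidden exchange}

One might suspect that the integral in \eqref{eq:main} is an artifact of the proof. The next result shows that it is not.

\begin{theorem}\label{thm:sharp}
There is a constant $C_0$ with the following property. For all $p\in(0,1]$ and $\gamma>0$ there is an instance of the general scenario with $n=2$, two orthogonal branches, two spin-free degrees of freedom and a smooth bounded time-dependent potential, such that
\begin{equation}
\eps_1\le\gamma,\qquad\sup_t\delta(t)\le\gamma,\qquad(t_2-t_1)\sup_t\delta(t)\,\sup_t\kappa(t)\le C_0\,p,
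\end{equation}
and yet $\TV(\PB,\PQ)\ge p-\gamma$.
\end{theorem}

The construction starts from Bell's observation that two mirror-image packets can exchange sides while the trajectories cannot \cite{Bell}. I let the exchange take place in one thin slice after another, so that at each instant almost all of the wavefunction is well separated.

\begin{proof}
\emph{One slice.} Let $\hat h_0=\frac12(-\partial_\zeta^2+\zeta^2)$. Choose a smooth $\phi_+$ with compact support in $\zeta>0$ and $\|\phi_+\|^2=\frac12$. Let $\phi_-$ be its mirror image, and put $\phi_\pm(\cdot,\theta)=e^{-i\theta\hat h_0}\phi_\pm$. Since $\hat h_0\phi_+$ is also supported in $\zeta>0$, Taylor's formula gives $\|\one_{\zeta<0}\phi_+(\cdot,\theta)\|\le C\theta^2$. The operator $e^{-i\pi\hat h_0}$ is the reflection up to a phase, so likewise $\|\one_{\zeta>0}\phi_+(\cdot,\theta)\|\le C(\pi-\theta)^2$. Constants called $C$ depend only on $\phi_+$.

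Write $\langle s\rangle=(1+s^2)^{1/2}$. Put $b(s)=c\langle s\rangle^{2/3}$ and $\theta(s)=\int_{-\infty}^sb^{-2}$, with $c$ fixed by $\theta(\infty)=\pi$. The scaling transformation of the oscillator \cite{LR} yields the functions
\begin{equation}
u_\pm(\xi,s)=b^{-1/2}e^{i\dot b\xi^2/2b}\,\phi_\pm(\xi/b,\theta(s)).
\end{equation}
Differentiation shows that they solve $i\partial_su=-\frac12\partial_\xi^2u+\frac12\Omega(s)\xi^2u$ with $\Omega=b^{-4}-\ddot b/b$. The function $\Omega$ and all its derivatives are bounded.

We have $\theta\le C\langle s\rangle^{-1/3}$ for $s<0$ and $\pi-\theta\le C\langle s\rangle^{-1/3}$ for $s>0$. Moreover, $\partial_\xi$ acts on $\phi_\pm$ as $b^{-1}\partial_\zeta+i\dot b\zeta$, where $b^{-1}+|\dot b|\le C\langle s\rangle^{-1/3}$, and the $\phi_\pm(\cdot,\theta)$ are Schwartz functions uniformly in $\theta$. Hence
\begin{equation}
\|\one_{\pm\xi s>0}\,u_\pm\|^2+\|\partial_\xi^2u_\pm\|^2\le C\langle s\rangle^{-4/3},\qquad
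\|\partial_\xi u_\pm\|^2\le C\langle s\rangle^{-2/3}.\label{eq:slice}
\end{equation}
The first bound is integrable over $s\in\mathbb R$.

\emph{Many slices.} Let $Y\ge1$, $t_1=0$ and $t_2=T=pY$. Choose a smooth real $g(y)$ with compact support in $(0,Y)$ such that $\int g^2=1$, $g^2\le2/Y$ and $\int_0^Tg^2=p$. Define
\begin{equation}
\Phi_\pm(\xi,y,t)=g(y)\,u_\pm(\xi,t-y),\qquad R^t(\xi,y)=\operatorname{sgn}\xi\cdot\operatorname{sgn}(y-t).
\end{equation}
Integrating \eqref{eq:slice} against $g^2$ gives, for all $t$,
\begin{equation}
\|\one_{R^t=\mp1}\Phi_\pm\|^2+\|\partial_\xi^2\Phi_\pm\|^2\le C/Y,\qquad\|\partial_\xi\Phi_\pm\|^2\le CY^{-2/3}.\label{eq:slices}
\end{equation}

\emph{Exact solutions.} Let $\varphi$ be smooth, even, compactly supported and equal to one on $[-1,1]$. For $M\ge1$ put
\begin{equation}
\hat H=\hat K+\tfrac12\Omega(t-y)\,\xi^2\varphi(\xi/M),\qquad\hat K=-\tfrac12\partial_\xi^2-\tfrac1{2M^5}\partial_y^2.
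\end{equation}
Let $\Psi_\pm$ be the solutions with initial data $\Phi_\pm(0)$, and $\Psi=\Psi_++\Psi_-$. In this paragraph $Y$, $p$ and $g$ are fixed, and Sobolev norms refer to $(\xi,y)$. The $\Phi_\pm$ are Schwartz functions uniformly on $[0,T]$, so $\|(i\partial_t-\hat H)\Phi_\pm\|_{H^2}=O(M^{-5})$. The first and second derivatives of the potential are $O(M^2)$, and derivatives commute with $\hat K$. Differentiating the Schr\"odinger equation once and then twice therefore shows that the propagator has norm $O(M^2)$ on $H^1$ and $O(M^4)$ on $H^2$. Duhamel's formula yields
\begin{equation}
\sup_{0\le t\le T}\|\Psi_\pm-\Phi_\pm\|_{H^2}=O(1/M).\label{eq:duhamel}
\end{equation}
For large $M$, \eqref{eq:slices} thus gives $\delta(t)\le\eps(R^t)\le CY^{-1/2}$ and $\kappa(t)\le CY^{-1/2}$. In particular $T\sup\delta\,\sup\kappa\le C_0p$.

\emph{The two predictions.} Take $R_1=R^0$ and $R_2=R^T$. In SQM the outcomes differ with probability at most
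\begin{equation}
\sum_{a=\pm1}\|\hat U(T,0)\one_{R^0=a}\Psi(0)-\one_{R^T=a}\Psi(T)\|^2\le2\big(\eps(R^0)+\eps(R^T)\big)^2\le C/Y.
\end{equation}
In BM the sign of $\xi$ is conserved. Indeed, $\Psi$ is even in $\xi$, so $\partial_\xi\Psi$ vanishes at $\xi=0$ and $\|\one_{|\xi|<\ell}\,\partial_\xi\Psi\|\le\ell\|\partial_\xi^2\Psi\|$. Let $h(\xi)$ rise smoothly from 0 to 1 on $[-\ell,\ell]$, with $|h'|\le1/\ell$. The flux bound \eqref{eq:flux}, applied to the coordinate $\xi$, gives
\begin{equation}
\Ex|h(\xi_T)-h(\xi_0)|\le\int_0^Tdt\,\|\one_{|\xi|<\ell}\Psi\|\,\|\partial_\xi^2\Psi\|\longrightarrow0\qquad(\ell\to0).
\end{equation}
Since $y_0>0$ almost surely, the Bohmian outcomes differ exactly when $y_T<T$. By equivariance and \eqref{eq:duhamel}, the probability of this event tends to $p$ as $M\to\infty$. It remains to choose first $Y$ and then $M$ large.
\end{proof}

Let us draw three conclusions. First, for $p=1$ the outcomes are almost perfectly correlated in SQM and almost perfectly anticorrelated in BM, however small the overlap. Second, no inequality of the form \eqref{eq:main} holds with $\delta$ under the integral replaced by a function that is $o(\delta)$, since its right-hand side would tend to zero with $\gamma$. Third, $\kappa$ cannot be replaced by the \emph{mean} kinetic energy. By \eqref{eq:slices} and \eqref{eq:duhamel} the latter is at most $CY^{-2/3}$, so the integral would be at most $CY^{-1/6}$ and would again tend to zero.

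\section{Discussion}

I have shown that BM reproduces the quantum statistics of sequential measurements up to an explicit error. The part of this error that accumulates between the readings is governed by overlap times kinetic energy times duration, in units of $\hbar$, and this order is optimal. I have not tried to optimize the constants, and I make no claim of optimality for the terms at the reading times.

For a reasonable device the constants are immaterial. Suppose that each of the two devices in Corollary~\ref{cor} has two pointer states. Suppose also that some coordinate is Gaussian in both states, with equal standard deviations and with centers at least 60 standard deviations apart throughout, and that it is read by comparison with the midpoint. Then $\omega_A,\omega_B,\omega(t)\le e^{-450}$. Even for $\kappa=10^6\,$J and a duration of $10^{18}\,$s, we find $\mathcal E<10^{-36}$. A CHSH expression is reproduced to within $8\mathcal E$, where $\mathcal E$ is the largest bound among the four settings. So the violations found by Kiukas and Werner \cite{KW} are displayed by the actual positions of such pointers, at the times when they are read.

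Bostr\"om's conclusion is thus confirmed, but his argument needs an additional hypothesis. He transports the region of Alice's outcome along the trajectories and then treats it as a support of the corresponding branch. In the example of Theorem~\ref{thm:sharp}, with $p=1$, the transported region carries almost exclusively the \emph{other} branch. The same example shows that BM does not obey Galvan's rule \cite{Galvan} unconditionally, even if the overlap is required to be small at all intermediate times. In this respect it differs from the crossing-beam examples \cite{Bell,ESSW,Hartle}, where the packets overlap fully at some moment.

The example is not a proposal for an experiment that refutes BM. In it, the only record of the first outcome is the one that gets altered. If a second, reliable record were made, Theorem~\ref{thm:main} would apply to the enlarged system. What is at stake is whether the records in a Bohmian world tell the truth about earlier readings, and \eqref{eq:bm} bounds the probability that they do not. Whether a given many-body Hamiltonian keeps $\delta(t)$ small is a separate question, which I have not addressed. It concerns the Schr\"odinger equation alone and requires no knowledge of the trajectories.

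\section{Appendix}

\subsection{Notation and assumptions}\label{app:not}

A wavefunction $\Phi$ is regarded as a function of $z\in\mathbb R^d$ with values in the Hilbert space of $x$ and of all spins. The norm in that space is $|\Phi(z)|$, the full norm is $\|\Phi\|$, and $\nabla=\nabla_z$. The Hamiltonian is $\hat K+\hat W(t)$, where $\hat W(t)$ commutes with functions of $z$, and it generates a unitary propagator $\hat U(t,s)$.

A solution $\Phi(t)=\hat U(t,s)\Phi(s)$ is \emph{regular} if $\hat K\Phi(t)$ exists and is norm continuous, and if for every bounded real Borel function $w(z)$
\begin{equation}
\frac d{dt}\langle\Phi,w\Phi\rangle=2\Im\langle w\Phi,\hat K\Phi\rangle.\label{eq:balance}
\end{equation}
This is the continuity equation integrated over $x$. It holds for every strongly differentiable solution in the domains of $\hat K$ and $\hat W(t)$. For Coulomb interactions, for example, every solution with initial data in $H^2$ is regular, since $H^2$ is the domain of the Hamiltonian. For $w\ge0$, \eqref{eq:balance} and the Cauchy--Schwarz inequality give
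\begin{equation}
\big|\,\|\sqrt w\,\Phi(t)\|-\|\sqrt w\,\Phi(s)\|\,\big|\le\sqrt{\sup w}\int_s^tdr\,\|\hat K\Phi(r)\|.\label{eq:lip}
\end{equation}

About the motion I assume two things. The configuration $Q_t$ has the Born distribution $\rho_t(q)$ at each time, and $Z_t$ is absolutely continuous and obeys the guiding equation $\dot Z_t=v_t(Q_t)$, where $v=\Im(\Psi^*\nabla\Psi)/\rho$. Under the hypotheses of \cite{Berndl,TT} such a motion exists and is unique. The bounds hold for every such motion, so uniqueness is not needed. For a continuously differentiable $h(z)$ with bounded gradient, the chain rule and the Cauchy--Schwarz inequality in $x$ give the smooth form of the flux bound of \cite{Berndl},
\begin{equation}
\Ex|h(Z_t)-h(Z_s)|\le\Ex\int_s^tdr\,|v\cdot\nabla h|\le\int_s^tdr\int dz\,|\nabla h|\,|\Psi|\,|\nabla\Psi|.\label{eq:flux}
\end{equation}

\subsection{Smoothing an arbitrary region}

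Let $E\subset\mathbb R^d$ be a Borel set, $\tau>0$, and $G$ a standard Gaussian vector. Put
\begin{equation}
f(z)=\Prob(z+\sqrt\tau\,G\in E).
\end{equation}
This function is smooth. For a unit vector $\boldsymbol n$ we have $\boldsymbol n\cdot\nabla f=\tau^{-1/2}\,\Ex[(\boldsymbol n\cdot G)\one_E(z+\sqrt\tau G)]$, so that
\begin{equation}
|\nabla f|\le(2\pi\tau)^{-1/2}\label{eq:grad}
\end{equation}
in every dimension. Such smoothing is a familiar tool in isoperimetry \cite{Ledoux}. The next lemma says that a wavefunction which is small on $E$ is small, together with its gradient, wherever $f$ is appreciable. Its first step is an explicit form of the simplest case of Gaussian anti-concentration \cite{CW}.

\begin{lemma}\label{lem:gauss}
For $\Phi$ in the domain of $\hat K$,
\begin{equation}
\int dz\,f^3\big(|\Phi|^2+\tau|\nabla\Phi|^2\big)\le e\,\big(\|\one_E\Phi\|+\sqrt3\,\tau\|\hat K\Phi\|\big)^2.
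\end{equation}
\end{lemma}

\begin{proof}
We first show that for a real Gaussian variable $V$ and an event $F$ of probability $p>0$,
\begin{equation}
p^3\,\Ex V^2\le e\,\Ex[\one_FV^2].\label{eq:small}
\end{equation}
Let $V$ have mean $m$ and variance $\sigma^2$, normalized so that $m^2+\sigma^2=1$. For $c>0$,
\begin{equation}
\Ex\,e^{-cV^2/2}=(1+c\sigma^2)^{-1/2}\exp\Big(-\frac{cm^2}{2(1+c\sigma^2)}\Big)\le(1+c)^{-1/2},
\end{equation}
because $e^{-y/2}\le(1+y)^{-1/2}$ for $y\ge0$. Jensen's inequality then gives $p\exp(-\frac c2\Ex[V^2|F])\le c^{-1/2}$. With $c=e/p^2$ this becomes $\Ex[V^2|F]\ge p^2/e$, which is \eqref{eq:small}.

Now put $\mathcal L_z=\Phi(z)+\sqrt\tau\,G\cdot\nabla\Phi(z)$ and $F_z=\{z+\sqrt\tau G\in E\}$. Apply \eqref{eq:small} to the real and imaginary parts of each component of $\mathcal L_z$ in an orthonormal basis, and sum. The result is
\begin{equation}
f(z)^3\big(|\Phi(z)|^2+\tau|\nabla\Phi(z)|^2\big)\le e\,\Ex[\one_{F_z}|\mathcal L_z|^2].
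\end{equation}
By Plancherel's theorem, the inequality $|e^{iy}-1-iy|\le y^2/2$, and $\Ex(k\cdot G)^4=3|k|^4$,
\begin{equation}
\int dz\,\Ex|\Phi(z+\sqrt\tau G)-\mathcal L_z|^2\le\tfrac34\tau^2\|\Delta\Phi\|^2=3\tau^2\|\hat K\Phi\|^2.
\end{equation}
Also $\int dz\,\Ex[\one_{F_z}|\Phi(z+\sqrt\tau G)|^2]=\|\one_E\Phi\|^2$. The triangle inequality completes the proof.
\end{proof}

\subsection{Changes of branch over short times}\label{app:short}

Fix $S\subset\mathcal A$ and write $\Psi_+=\Psi_S$ and $\Psi_-=\Psi_{\mathcal A\setminus S}$. For a Borel set $E\subset\mathbb R^d$ define
\begin{equation}
\lambda_E=\|\Psi_+-\one_E\Psi\|=\big(\|\one_{E^c}\Psi_+\|^2+\|\one_E\Psi_-\|^2\big)^{1/2}.
\end{equation}
From \eqref{eq:balance} we get $|d\lambda_E^2/dt|\le2\lambda_E\kappa$, and hence
\begin{equation}
|\lambda_E(t)-\lambda_E(s)|\le I(s,t):=\int_s^tdr\,\kappa(r).\label{eq:liplambda}
\end{equation}

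\begin{lemma}\label{lem:short}
For $s<t$ and $\Lambda=\lambda_E(s)+2I(s,t)$,
\begin{equation}
\Prob\big(\one_E(Z_s)\ne\one_E(Z_t)\big)\le200\,\Lambda^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $L=t-s$, $I=I(s,t)$ and $\tau=L/\sqrt3$. With $f$ as above, put
\begin{equation}
m=\min(f,1-f),\qquad h=32\int_0^fdy\,\min(y,1-y)^3.
\end{equation}
Then $0\le h\le\min(1,8f^4)\le(8f^4)^{3/4}\le5f^3$, and by symmetry $1-h\le5(1-f)^3$. By \eqref{eq:grad}, $|\nabla h|\le32\,m^3(2\pi\tau)^{-1/2}$.

For $s\le r\le t$ put $\Gamma(r)=\lambda_E(s)+I+L\kappa(r)$. This function is at least $\lambda_E(r)+L\kappa(r)$, and its mean over $[s,t]$ is $\Lambda$. Apply Lemma~\ref{lem:gauss} to $\Psi_-$ with the set $E$, and to $\Psi_+$ with the set $E^c$. At time $r$ this gives
\begin{equation}
\int f^3\big(|\Psi_-|^2+\tau|\nabla\Psi_-|^2\big)+\int(1-f)^3\big(|\Psi_+|^2+\tau|\nabla\Psi_+|^2\big)\le e\,\Gamma(r)^2.
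\end{equation}
Use $|\Psi|^2\le2|\Psi_+|^2+2|\Psi_-|^2$ and the same inequality for the gradients. On $E^c$ we have $h|\Psi|^2\le2|\Psi_+|^2+10f^3|\Psi_-|^2$, and symmetrically on $E$. Therefore
\begin{align}
\int m^3\big(|\Psi|^2+\tau|\nabla\Psi|^2\big)&\le2e\,\Gamma(r)^2,\label{eq:zone}\\
\int|h-\one_E|\,|\Psi|^2&\le(2+10e)\,\Gamma(r)^2.
\end{align}
There is a time $r_*$ with $\Gamma(r_*)\le\Lambda$. Starting from $r_*$, we use \eqref{eq:lip} with $\|\hat K\Psi\|\le\kappa$, $m^3\le\frac18$ and $I\le\Lambda/2$. For \emph{every} $r\in[s,t]$ it follows that
\begin{align}
\Big(\int m^3|\Psi|^2\Big)^{1/2}&\le\Big(\sqrt{2e}+\frac1{2\sqrt8}\Big)\Lambda\le2.51\,\Lambda,\label{eq:mass}\\
\Ex|h(Z_r)-\one_E(Z_r)|&\le\big(\sqrt{2+10e}+\tfrac12\big)^2\Lambda^2\le35\,\Lambda^2.\label{eq:ends}
\end{align}
In \eqref{eq:flux} we now apply the Cauchy--Schwarz inequality in $z$, with \eqref{eq:mass} for $\Psi$ and \eqref{eq:zone} for $\nabla\Psi$:
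\begin{equation}
\Ex|h(Z_t)-h(Z_s)|\le\frac{32}{\sqrt{2\pi\tau}}\cdot2.51\,\Lambda\cdot\sqrt{\frac{2e}\tau}\,L\Lambda\le130\,\Lambda^2.
\end{equation}
Adding \eqref{eq:ends} at $r=s$ and at $r=t$ proves the lemma.
\end{proof}

\subsection{Changes of branch over long times}

To prove Proposition~\ref{prop} we chain Lemma~\ref{lem:short}, renewing the region $E$ before it becomes inaccurate. Replacing $E$ by $E'$ at a fixed time changes the value of the indicator with probability
\begin{equation}
\|(\one_E-\one_{E'})\Psi\|^2\le(\lambda_E+\lambda_{E'})^2.\label{eq:renew}
\end{equation}
The minimum of $\lambda_E(r)$ is attained at $E=\{|\Psi_+|\ge|\Psi_-|\}$, and it is at most $\delta(r)$. Fix $\gamma>0$ and put $\bar\lambda(r)=\gamma+\min_E\lambda_E(r)$. This function also satisfies \eqref{eq:liplambda}.

Let $s_0=s$. Given $s_i$, write $\bar\lambda_i=\bar\lambda(s_i)$ and let $E_i$ be a minimizing set at time $s_i$. If $I(s_i,t)>\bar\lambda_i/2$, choose $s_{i+1}$ with $I(s_i,s_{i+1})=\bar\lambda_i/2$. Otherwise put $N=i$ and $s_{N+1}=t$. The procedure ends because $\bar\lambda\ge\gamma$. Write $J_i=\int_{s_i}^{s_{i+1}}dr\,\bar\lambda\kappa$.

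Let $F=\{R\in S\}$ and $F'=\{R'\in S\}$. If $\one_F(Z_s)\ne\one_{F'}(Z_t)$, the indicator must change at one of the following stages.

\emph{The start.} Replacing $F$ by $E_0$ contributes a probability of at most $4\lambda_F(s)^2$.

\emph{A step with $i<N$.} Lemma~\ref{lem:short} applies with $\Lambda\le2\bar\lambda_i$ and contributes at most $800\bar\lambda_i^2$. At time $s_{i+1}$ we have $\lambda_{E_{i+1}}\le\lambda_{E_i}\le\frac32\bar\lambda_i$, so the renewal contributes at most $9\bar\lambda_i^2$. On the other hand,
\begin{equation}
J_i\ge\int_0^{\bar\lambda_i/2}dy\,(\bar\lambda_i-y)=\tfrac38\bar\lambda_i^2.
\end{equation}
The whole step thus contributes at most $809\cdot\frac83J_i\le2160J_i$.

\emph{The last step.} Put $I=I(s_N,t)\le\bar\lambda_N/2$. Lemma~\ref{lem:short} and the replacement of $E_N$ by $F'$ together contribute at most $202(\bar\lambda_N+2I)^2+2\lambda_{F'}(t)^2$. As before, $J_N\ge I(\bar\lambda_N-I/2)\ge\frac34I\bar\lambda_N$. Since $|d\bar\lambda^2/dr|\le2\bar\lambda\kappa$, we also have $\bar\lambda_N^2\le\bar\lambda(t)^2+2J_N$. Hence
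\begin{equation}
(\bar\lambda_N+2I)^2\le\bar\lambda_N^2+6I\bar\lambda_N\le\bar\lambda(t)^2+10J_N.
\end{equation}

We sum these contributions, use $\bar\lambda(t)\le\gamma+\lambda_{F'}(t)$, and let $\gamma\to0$. Since $\lambda_F(s)\le\eps(R)$ and $\lambda_{F'}(t)\le\eps(R')$,
\begin{equation}
\Prob\big(\one_F(Z_s)\ne\one_{F'}(Z_t)\big)\le4\eps(R)^2+204\,\eps(R')^2+2160\int_s^tdr\,\delta\kappa.
\end{equation}
This holds for every $S$. Two different outcomes are separated by exactly half of all subsets $S$. Averaging over $S$ and multiplying by two gives \eqref{eq:prop}. \qed

\subsection{Stochastic mechanics}

The objection of \cite{CM,KW} also concerns Nelson's theory \cite{Nelson}, which belongs to a family of diffusions with a parameter $\nu\ge0$ \cite{Davidson}. Suppose that $Q_t$ has the Born distribution, and that $Z_t$ obeys forward and backward It\^o equations with drifts $v\pm\nu\nabla\rho/2\rho$ and noise of variance $\nu\,dt$ per coordinate. BM is the case $\nu=0$, and Nelson's theory is the case $\nu=1$. Then Proposition~\ref{prop}, Theorem~\ref{thm:main} and Corollary~\ref{cor} hold with their right-hand sides multiplied by $2(1+\nu)$.

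The law of motion entered only through Lemma~\ref{lem:short}. Averaging the forward and the backward It\^o formula, as in \cite{LZ}, cancels the terms containing $\nabla\rho$ and $\Delta h$. What remains is
\begin{equation}
h(Z_t)-h(Z_s)=\int_s^tdr\,v\cdot\nabla h+\mathcal M,\qquad\Ex\mathcal M^2\le\nu\int_s^tdr\int dz\,|\nabla h|^2|\Psi|^2,
\end{equation}
where $\mathcal M$ is the mean of a forward and a backward martingale increment. Only first derivatives of $h$ occur, so the statement extends by mollification to the function $h$ of Sect.~\ref{app:short}. By \eqref{eq:mass} and $m^6\le m^3/8$,
\begin{equation}
\Ex\mathcal M^2\le\nu L\,\frac{32^2}{2\pi\tau}\,\frac{(2.51\,\Lambda)^2}8\le223\,\nu\Lambda^2.
\end{equation}
Let $V=\one_E(Z_t)-\one_E(Z_s)$ and $P=\Prob(V\ne0)=\Ex V^2$. The estimates of Sect.~\ref{app:short} now give $\Ex|V-\mathcal M|\le200\Lambda^2$. Thus
\begin{equation}
P\le200\Lambda^2+\Ex[V\mathcal M]\le200\Lambda^2+\tfrac12P+\tfrac12\Ex\mathcal M^2,
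\end{equation}
and $P\le(400+223\nu)\Lambda^2\le2(1+\nu)\cdot200\Lambda^2$, as required.

\end{document}
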